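\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\cpl}{^\wedge_{(2,\eta)}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Per}{Per}

\title[The motivic $K(1)$-local sphere]{A direct proof of the resolution of \\ the motivic $K(1)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balderrama, Ormsby, and Quigley showed that, whenever $2$ is invertible on the base, motivic $KGL/2$-localization is computed by the fiber of $\psi^3-1$ on $(2,\eta)$-completed Hermitian $K$-theory. We give a short direct proof. The motivic Snaith theorem and the Wood cofiber sequence identify the $KGL/2$-homology of $KQ$ with a group of periodic sequences, on which $\psi^3-1$ acts as the difference operator.
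\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motivic homotopy theory of Morel and Voevodsky \cite{MV99} provides algebro-geometric counterparts to many basic objects of topology. Among them are the spectra $KGL$ and $KQ$ of algebraic and Hermitian $K$-theory, which play the roles of $KU$ and $KO$. This makes it possible to ask motivic versions of the questions of chromatic homotopy theory; see \cite{Mor26} for a survey.

At height one and the prime $2$, the topological picture is classical: the $KU/2$-local sphere is the fiber of $\psi^3-1$ on $KO^\wedge_2$ \cite{Bou79,Rav84}. One explanation is that the mod $2$ complex $K$-homology of $KO$ consists of the continuous functions on $\Z_2^\times/\{\pm1\}$, a group topologically generated by $3$; see \cite{Hop14}. This description has its source in the calculation of $K$-theory cooperations by Adams, Harris, and Switzer \cite{AHS71}.

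Now let $S$ be any scheme on which $2$ is invertible. Bachmann and Hopkins \cite{BH20} constructed an Adams operation $\psi^3$ on $KQ[\tfrac13]$ over $S$. Write $JQ$ for the fiber of $\psi^3-1$ on $KQ\cpl$. The purpose of this paper is to give a simpler proof of the main theorem of Balderrama, Ormsby, and Quigley \cite{BOQ23}.

\begin{thmx}\label{thm:main}
For every scheme $S$ on which $2$ is invertible and every $X\in\SH(S)$, the unit map $X\to(X\otimes JQ)\cpl$ is a $KGL/2$-localization. That is,
\[
L_{KGL/2}X\simeq\fib\Big(\psi^3-1\colon (X\otimes KQ)\cpl\to(X\otimes KQ)\cpl\Big).
\]
\end{thmx}

The proof in \cite{BOQ23}, which is the only earlier one we know, passes from $\Zh$ to $\C$ by means of a conservativity theorem. That step uses the slices of the sphere, the mod $2$ motivic cohomology of prime fields, real Betti realization, and a Lefschetz principle. The result over $\C$ is then deduced from the topological theorem using \cite{GIKR22}.

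Our proof uses none of these, nor the topological theorem. Apart from the construction of $\psi^3$, which is needed to state Theorem~\ref{thm:main}, it has three inputs: the projective bundle theorem, the Wood cofiber sequence, and the motivic Snaith theorem. The last of these already enters into the construction of $\psi^3$.

\begin{remark}
The possibility of a computational proof is raised in \cite[Remark 1.3]{BOQ23}, with reference to Pelaez and Weibel's description of $KGL\otimes KGL$ by numerical polynomials \cite{PW14}. Lemmas~\ref{lem:P} and~\ref{lem:KGL} are a mod $2$ form of that description, which we prove directly. The formal arguments of Section~\ref{sec:formal} follow \cite{BOQ23}, where it is also observed that $KGL\otimes KQ$ is a retract of $KGL\otimes KGL$. The last step of the proof is the one familiar from topology. We do not recover the conservativity theorem of \cite{BOQ23}, which is of independent interest.
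\end{remark}

\subsection{Conventions}

The following notation is used throughout.
\begin{enumerate}
\item $\one$ is the motivic sphere, $\eta\in\pi_{1,1}\one$ is the Hopf map, and $[-,-]$ denotes homotopy classes of maps.
\item $KGL$ and $KQ$ are the $\mathbb{E}_\infty$ rings of \cite[\S3.2]{BH20}, where $KQ$ is called $KO$. They are stable under base change.
\item $(-)\cpl$ is Bousfield localization at $\one/(2,\eta)=\one/2\otimes\one/\eta$.
\item $P=\Sigma^\infty_+\PP^\infty$. It is a ring spectrum because $\PP^\infty\simeq B\mathbb{G}_m$. For $k\in\Z$, the $k$th power map of $\mathbb{G}_m$ induces a ring map $m_k\colon P\to P$.
\item $\cL$ denotes both the tautological line bundle on $\PP^\infty$ and its class $P\to KGL$, which is a ring map. The class of its $k$th tensor power is $\cL^k=\cL\circ m_k$.
\end{enumerate}

\subsection{Outline of proof}

In Section~\ref{sec:formal} we reduce Theorem~\ref{thm:main} to a statement about $KGL/2$-homology over $\Zh$. In Section~\ref{sec:functions} we pair homology classes on $P$ with the line bundles $\cL^k$, and so regard them as periodic functions of $k\in\Z$. The map $\cL\colon P\to KGL$ turns out to be \emph{surjective} on $KGL/2$-homology: it restricts a function to the odd integers.

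It follows that the effect of any operation on the homology of $KGL$ can be read off from its value on the single class $\cL$. In Section~\ref{sec:KQ} we apply this twice. The hyperbolic form on $\cL$ has underlying bundle $\cL\oplus\cL^{-1}$, so the homology of $KQ$ consists of the even functions. And $\psi^3\cL=\cL^3$, so $\psi^3$ acts by the substitution $k\mapsto 3k$. Writing $k=\pm3^n$ turns $\psi^3-1$ into the difference operator in $n$, which is surjective with kernel the constants.

\section{Formal reductions}\label{sec:formal}

We begin with the two facts about Hermitian $K$-theory that we need. Over $\Zh$, let $f\colon KQ\to KGL$ and $h\colon KGL\to KQ$ be the forgetful and hyperbolic maps. The map $f$ preserves the unit. By the definition of a hyperbolic form, $fh$ sends the class of a vector bundle $V$ on a smooth scheme to that of $V\oplus V^\vee$.

\begin{lemma}[R\"ondigs--\O stv\ae r {\cite[Theorem 3.4]{RO16}}]\label{lem:wood}
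Over $\Zh$ there is a cofiber sequence
\[
\Sigma^{1,1}KQ\xrightarrow{\ \eta\ }KQ\xrightarrow{\ f\ }KGL\longrightarrow\Sigma^{2,1}KQ,
\]
whose last map is an equivalence $KGL\simeq\Sigma^{2,1}KGL$ followed by $\Sigma^{2,1}h$. \qed
\end{lemma}

By base change, $KGL/2\simeq KQ\otimes\one/(2,\eta)$ over every $S$.

\begin{lemma}[Bachmann--Hopkins {\cite[Section 3]{BH20}}]\label{lem:adams}
The operation $\psi^3$ is a ring endomorphism of $KQ[\tfrac13]$, compatible with base change. Over $\Zh$, the Adams operation $\psi^3$ on $KGL[\tfrac13]$ satisfies $\psi^3\circ\cL=\cL^3$, and $f\psi^3\simeq\psi^3f$ after $2$-completion. \qed
\end{lemma}

The first sentence is part of \cite[Theorem 3.1]{BH20}. The second is built into the construction given there: the operation on $KGL[\tfrac13]$ is induced by $m_3$, and the operation on $KQ^\wedge_2$ is obtained from it by taking $2$-complete homotopy fixed points for duality.

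Set
\[
F=\fib\big(\psi^3-1\colon KQ[\tfrac13]\to KQ[\tfrac13]\big).
\]
As $\psi^3$ is a ring map, the unit lifts to a map $u\colon\one\to F$, compatibly with base change. Completion is exact and is unaffected by inverting $3$. Hence $JQ=F\cpl$, and $(X\otimes JQ)\cpl\simeq(X\otimes F)\cpl$ is the fiber displayed in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:reduce}
If $u$ is a $KGL/2$-equivalence over $\Zh$, then Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
By base change, $u$ is a $KGL/2$-equivalence over $S$, and therefore so is $X\to X\otimes F$. The map $X\otimes F\to(X\otimes F)\cpl$ becomes an equivalence after tensoring with $\one/(2,\eta)$, so it too is a $KGL/2$-equivalence.

It remains to see that $(X\otimes F)\cpl$ is $KGL/2$-local. It is the fiber of a self-map of the complete $KQ$-module $M=(X\otimes KQ)\cpl$, so it is enough to show that $M$ is local. Suppose that $KGL/2\otimes Z=0$, or equivalently that $KQ\otimes Z$ is $\one/(2,\eta)$-acyclic. Every map $Z\to M$ factors through $KQ\otimes Z$ because $M$ is a $KQ$-module, and is then null because $M$ is complete.
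\end{proof}

\section{Reduction to periodic functions}\label{sec:functions}

\subsection{The difference operator}

Let $G$ be an abelian group with $4G=0$. Write $\Per(G)$ for the group of functions $\Z\to G$ that are periodic with period some power of $2$, and write $\Per^\times(G)$ for the group of such functions defined only on the odd integers. Put $(\Delta\phi)(k)=\phi(k+1)-\phi(k)$. The following is an elementary case of Mahler's theorem \cite{Mah58}.

\begin{lemma}\label{lem:mahler}
\leavevmode
\begin{enumerate}
\item The map $\Delta\colon\Per(G)\to\Per(G)$ is surjective, and its kernel consists of the constant functions.
\item Sending $(g_i)$ to the function $k\mapsto\sum_i\binom{k}{i}g_i$ gives an isomorphism $\bigoplus_{i\geq0}G\cong\Per(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The description of the kernel is clear. Let $\phi$ have period $N=2^r$, and choose any $\Phi\colon\Z\to G$ with $\Delta\Phi=\phi$. Then $\Phi(k+N)-\Phi(k)$ is independent of $k$, so $\Phi$ has period $4N$.

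(2) Since $\Delta\binom{k}{i}=\binom{k}{i-1}$, the argument just given shows inductively that $k\mapsto\binom{k}{i}g$ lies in $\Per(G)$. The map is injective because $g_i$ is recovered from the resulting function $\phi$ as $(\Delta^i\phi)(0)$. For surjectivity, let $T=1+\Delta$ be the shift operator and let $\phi$ have period $N=2^r$. We have $\Delta^N\equiv T^N-1\pmod 2$ in $\Z[T]$, so $\Delta^{2N}$ lies in the ideal $(T^N-1,4)$ and annihilates $\phi$. Thus for every $k\in\Z$,
\[
\phi(k)=\big((1+\Delta)^k\phi\big)(0)=\sum_{i<2N}\binom{k}{i}(\Delta^i\phi)(0).\qedhere
\]
\end{proof}

\subsection{The homology of \texorpdfstring{$KGL$}{KGL}}

From now on we work over $\Zh$. Fix a compact motivic spectrum $Y$ and define
\[
H(Z)=[Y,KGL/2\otimes Z],\qquad G=H(\one).
\]
The functor $H$ takes cofiber sequences to exact sequences and commutes with sequential colimits. It inverts mod $2$ equivalences, so we may ignore $2$-completion and the inversion of $3$ when applying it. The group $G=[Y,KGL/2]$ is an extension of two groups killed by $2$, so $4G=0$.

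Given $a\in H(Z)$ and $c\colon Z\to KGL$, let $\langle a,c\rangle\in G$ be the composite
\[
Y\xrightarrow{\ a\ }KGL/2\otimes Z\xrightarrow{1\otimes c}KGL/2\otimes KGL\longrightarrow KGL/2,
\]
where the last map is multiplication.

We use the projective bundle theorem \cite[\S8]{Qui73} in the following form. The internal mapping spectrum from $\Sigma^\infty_+\PP^n$ to $KGL$ is a free $KGL$-module on the classes $(\cL-1)^i$ for $0\le i\le n$, and $(\cL-1)^{n+1}$ vanishes on $\PP^n$. In particular the Milnor sequence has no $\lim^1$ term, and $[P,KGL]=\lim_nK_0(\PP^n)$.

\begin{lemma}\label{lem:P}
Sending $a$ to the function $k\mapsto\langle a,\cL^k\rangle$ gives an isomorphism $H(P)\cong\Per(G)$. Under it, $m_j$ acts by $\phi(k)\mapsto\phi(jk)$, and the unit $\one\to P$ induces the inclusion of the constant functions.
\end{lemma}

\begin{proof}
The finite cell complex $\Sigma^\infty_+\PP^n$ is dualizable. Dualizing the projective bundle theorem, we find that the classes $(\cL-1)^i$ define a $KGL$-linear equivalence $KGL\otimes\Sigma^\infty_+\PP^n\simeq\bigoplus_{i=0}^nKGL$. Reducing mod $2$ and letting $n$ grow shows that
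\[
H(P)\longrightarrow\bigoplus_{i\geq0}G,\qquad a\longmapsto\big(\langle a,(\cL-1)^i\rangle\big)_i
\]
is an isomorphism. Each $a$ comes from some $\PP^n$, on which $\cL^k=\sum_{i\le n}\binom{k}{i}(\cL-1)^i$ for all $k\in\Z$. So the first assertion follows from Lemma~\ref{lem:mahler}(2). The other two hold because $\cL^k\circ m_j=\cL^{jk}$ and because $\cL^k$ is trivial on the base point.
\end{proof}

Next we recall the motivic Snaith theorem of Gepner--Snaith \cite{GS09} and Spitzweck--\O stv\ae r \cite{SO09}. Let $b\in\pi_{2,1}P$ be the class of the reduced summand of $\Sigma^\infty_+\PP^1\to P$, so that $\beta=\cL\circ b$ is the invertible Bott class $[\cL]-1\in\widetilde{K}_0(\PP^1)$. The theorem states that, over a Noetherian base of finite dimension, $\cL$ induces an equivalence
\[
P[b^{-1}]\simeq KGL.
\]

\begin{lemma}\label{lem:KGL}
There is an isomorphism $H(KGL)\cong\Per^\times(G)$ under which $\cL_*\colon H(P)\to H(KGL)$ is restriction to the odd integers. In particular, $\cL_*$ is surjective.
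\end{lemma}

\begin{proof}
Let $x=\beta^{-1}\otimes b\in\pi_{0,0}(KGL\otimes P)$. As $\beta$ is invertible, the Snaith theorem gives $KGL\otimes KGL\simeq(KGL\otimes P)[x^{-1}]$. Thus $\cL_*$ is the localization map $H(P)\to H(P)[x^{-1}]$.

Pairing with $\cL^k$ is induced by the ring map $KGL\otimes P\to KGL$ that extends $\cL^k$. This map sends $x$ to $k$, because $[\cL^k]-1=k([\cL]-1)$ on $\PP^1$. So $x$ acts on $H(P)=\Per(G)$ by $\phi(k)\mapsto k\phi(k)$. Modulo $4$, the integer $k^2$ is $1$ when $k$ is odd and $0$ when $k$ is even. Hence $x^2$ is the projection onto the functions supported on the odd integers, and inverting $x$ amounts to restricting to them.
\end{proof}

\section{The case \texorpdfstring{$S=\Spec(\Zh)$}{S = Spec(Z[1/2])}}\label{sec:KQ}

We keep the notation $Y$, $H$, and $G$. Call $\phi\in\Per^\times(G)$ \emph{even} if $\phi(-k)=\phi(k)$ for all $k$.

\begin{lemma}\label{lem:KQ}
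The map $f_*$ identifies $H(KQ)$ with the even functions in $\Per^\times(G)$. Under this identification, $\psi^3$ acts by $\phi(k)\mapsto\phi(3k)$, and the unit $\one\to KQ$ induces the inclusion of the constant functions.
\end{lemma}

\begin{proof}
Since $\pi_{1,1}KGL=K_{-1}(\Zh)=0$, the map $KGL\otimes\eta$ is null. So $H$ sends the first map in Lemma~\ref{lem:wood}, and each of its suspensions, to zero. It follows that $f_*\colon H(KQ)\to H(KGL)$ is injective and $h_*\colon H(KGL)\to H(KQ)$ is surjective. As $\cL_*$ is also surjective, the image of $f_*$ equals the image of $(fh\circ\cL)_*$.

In $[P,KGL]=\lim_nK_0(\PP^n)$ we have
\[
fh\circ\cL=\cL+\cL^{-1}=\cL\circ(\mathrm{id}+m_{-1}).
\]
By Lemmas~\ref{lem:P} and~\ref{lem:KGL}, the image of $f_*$ therefore consists of the functions $\phi(k)+\phi(-k)$ with $\phi\in\Per^\times(G)$. These are even. Conversely, any even function $\theta$ is of this form: let $\phi$ agree with $\theta$ for $k\equiv1\pmod4$ and vanish for $k\equiv3\pmod4$.

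Likewise $\psi^3\circ\cL=\cL\circ m_3$ by Lemma~\ref{lem:adams}, so $\psi^3$ acts on $H(KGL)$ by $\phi(k)\mapsto\phi(3k)$. The same lemma shows that $f_*$ commutes with $\psi^3$. The last assertion follows from Lemma~\ref{lem:P}, as both $f$ and $\cL$ preserve the unit.
\end{proof}

\begin{proposition}\label{prop:equiv}
Over $\Zh$, the map $u\colon\one\to F$ is a $KGL/2$-equivalence.
\end{proposition}

\begin{proof}
For each $r\geq0$, the group $(\Z/2^{r+2})^\times/\{\pm1\}$ is cyclic of order $2^r$ and generated by $3$. So sending $\phi$ to $n\mapsto\phi(3^n)$, with $3^n$ computed modulo $2^{r+2}$, is a bijection from the even functions of period $2^{r+2}$ on the odd integers to the functions of period $2^r$ on $\Z$. These bijections are compatible as $r$ varies. With Lemma~\ref{lem:KQ} they give an isomorphism $H(KQ)\cong\Per(G)$, under which $\psi^3-1$ is $\Delta$ and the unit is the inclusion of the constants. By Lemma~\ref{lem:mahler}(1), the sequence
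\[
0\longrightarrow H(\one)\longrightarrow H(KQ)\xrightarrow{\ \psi^3-1\ }H(KQ)\longrightarrow0
\]
is exact.

This holds for every compact $Y$, and so for all of its shifts. The long exact sequence for $F$ then identifies $H(F)$ with the kernel of $\psi^3-1$, and $u_*\colon H(\one)\to H(F)$ is an isomorphism. Since $\SH(\Zh)$ is compactly generated, $KGL/2\otimes u$ is an equivalence.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:reduce} and~\ref{prop:equiv}.

\end{document}
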